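# The sharp spectral gap on manifolds with conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturm proved a spectral gap estimate for manifolds with conical singularities at which the Ricci curvature tends to $-\infty$ like $-c/r^2$. His main theorem gives $\lambda_1\ge\min\{K,(n\kappa-1)\ell\}$ for $(6-n)/4\le\kappa\le1$. We prove, for every $\kappa\in(0,1]$, the sharp estimate
$$\lambda_1\ge\min\Big\{\frac{n}{n-1}K,\ \gamma(\gamma+n-1)\ell\Big\},\qquad \gamma(\gamma+n-2)=(n-1)\kappa,\quad\gamma>0,$$
and classify the equality cases for $\kappa<1$. On compact spaces only the first eigenvalue of each link is needed. For cones of smaller radius $\rho$ we improve Sturm's general estimate, and we show that the exact threshold for a uniform spectral gap is $\kappa=\cos^2(\sqrt\ell\rho)$.

## 1. Introduction

### Setting

Let $n\ge3$ and $\sin_\ell r=\sin(\sqrt\ell\,r)/\sqrt\ell$. Let $M$ be a complete connected length space and $Z=\{z_i\}$ a nonempty closed discrete subset. We assume that $M\setminus Z$ is a smooth Riemannian $n$-manifold without boundary, whose metric $g$ induces the distance. We also assume that there are pairwise disjoint balls
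$$C_i=B_{\rho_i}(z_i)\simeq[0,\rho_i)\times_{f_i}N_i,\qquad g=dr^2+f_i(r)^2g_{N_i},$$
with closed connected links $N_i$, and that
$$\mathrm{Ric}\ge K>0\quad\text{on }M_0:=M\setminus\textstyle\bigcup_iC_i .$$
The functions $f_i\in C^\infty[0,\rho_i]$ satisfy, for some $\ell_i>0$,
$$f_i(0)=0,\qquad f_i'(0)=1,\qquad f_i'>0\text{ on }[0,\rho_i),\qquad f_i''+\ell_if_i\le0 .$$
We call the cone *exact* if $f_i=\sin_{\ell_i}$. In general the Wronskian $f_i'\sin_{\ell_i}-f_i\sin_{\ell_i}'$ is nonincreasing, so
$$f_i\le\sin_{\ell_i},\qquad f_i'/f_i\le\sqrt{\ell_i}\cot(\sqrt{\ell_i}\,r),\qquad \theta_i:=\sqrt{\ell_i}\,\rho_i\le\pi/2. \tag{1}$$

The Laplacian is the Friedrichs Laplacian, and $\lambda_1=\inf(\operatorname{spec}(-\Delta)\setminus\{0\})$. We use two standard facts (cf. [Ch]). The tips have zero capacity, so $C_c^\infty(M\setminus Z)$ is dense in $H^1(M)$. If $M$ is compact, the spectrum is discrete.

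For numbers $\kappa_i\in(0,1]$ we consider two hypotheses on the links:

* **(Ric)** $\mathrm{Ric}^{N_i}\ge(n-2)\kappa_i$ for all $i$.
* **(Gap)** $M$ is compact and $\lambda_1(N_i)\ge(n-1)\kappa_i$ for all $i$.

We will show that (Ric) implies (Gap) whenever one of our lower bounds is positive.

### Previous results

If $\mathrm{Ric}\ge K$ on all of $M\setminus Z$, the Lichnerowicz bound $\lambda_1\ge\frac n{n-1}K$ holds; see Bacher–Sturm [BS], Mondello [Mo] and Bertrand–Ketterer–Mondello–Richard [BKMR]. On smooth manifolds, Aubry [Au] and Carron–Rose [CR] allow a curvature deficit in $L^p$, $p>n/2$, or in the Kato class. None of these results covers a cone over a sphere of radius greater than $1$, where the deficit is of order $r^{-2}$.

For such singularities the best results I know of are Sturm's [St]. He assumes exact cones and (Ric) with $\kappa_i=\kappa$. His main theorem [St, Theorem 1.2] states that if $\ell_i=\ell$, $\theta_i=\pi/2$ and $\frac{6-n}4\le\kappa\le1$, then
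$$\lambda_1\ge\min\{K,(n\kappa-1)\ell\}. \tag{2}$$
Its strongest form [St, Corollary 5.7] allows all $\theta_i\le\pi/2$ and $\frac{n(6-n)-4}{4(n-1)}<\kappa\le1$. It bounds the nonzero eigenvalues from below by
$$\alpha\min\Big\{K,\ \inf_i\ell_iS(\kappa,\theta_i)\Big\},\qquad S(\kappa,\theta)=n-1-\frac{1-\kappa}3\Big(\frac{(n+1)\pi^2}{2\theta^2}+n-2\Big). \tag{3}$$
Here $\alpha=\alpha(n,\kappa)$ is explicit, and $0<\alpha<\frac n{n-1}$ when $\kappa<1$. Neither bound is positive for $\kappa\le1/n$. In dimension $3$, nothing is obtained for $\kappa\le5/8$.

### New results

For $\kappa\in(0,1]$ define $\gamma=\gamma(\kappa)\in(0,1]$ and $\Lambda=\Lambda(\kappa)$ by
$$\gamma(\gamma+n-2)=(n-1)\kappa,\qquad \Lambda=\gamma(\gamma+n-1)=(n-1)\kappa+\gamma .$$
Then $\Lambda\le n$, with equality only for $\kappa=1$. With $D:=(n+1)\gamma+n^2-2n-1\ge2$, direct computation gives
$$\Lambda-n\kappa=\gamma-\kappa=\frac{\gamma(1-\gamma)}{n-1}\ge0,\qquad 2n\kappa-\Lambda=\frac{\gamma D}{n-1}>0. \tag{4}$$

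**Theorem A (sharp bound and rigidity).** *Suppose the cones are exact, with $\ell_i=\ell$ and $\theta_i=\pi/2$. Assume (Ric) or (Gap) with $\kappa_i=\kappa\in(0,1]$. Then*
$$\lambda_1\ge\min\Big\{\frac n{n-1}K,\ \Lambda(\kappa)\,\ell\Big\}. \tag{5}$$
*For $\kappa<1$, equality holds if and only if $\frac n{n-1}K\ge\Lambda(\kappa)\ell$ and one of the following holds.*

1. *$M$ is the suspension $[0,\pi/\sqrt\ell]\times_{\sin_\ell}N$ of its link, and $\lambda_1(N)=(n-1)\kappa$.*
2. *$M$ is the quotient of that suspension by $(r,y)\mapsto(\pi/\sqrt\ell-r,\iota y)$, where $\iota$ is a fixed-point-free isometric involution of $N$, and $\lambda_1(N/\iota)=(n-1)\kappa$.*

*For every $\kappa\in(0,1]$, equality is attained by the suspension of the round sphere of radius $\kappa^{-1/2}$, with $K=(1+(n-2)\kappa)\ell$.*

Since $\Lambda\ge n\kappa$, both entries of (2) are strictly improved. For example, take $n=3$, $\ell=1$, $\kappa=3/4$, $K=7/4$. Then (2) and (3) give $5/4$, while (5) gives the optimal value $1+\sqrt7/2\approx2.32$. Letting $\kappa\to0$ in the extremal examples shows that there is no positive bound for $\kappa\le0$.

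For general cones put
$$L(\kappa,\theta)=\Lambda-\frac{n+3}2(1-\gamma)\frac{\cos\theta}{1-\cos\theta},\qquad k_i=\ell_i\,\frac{\kappa_i-\cos^2\theta_i}{\sin^2\theta_i}.$$

**Theorem B (arbitrary radii).** *Assume (Ric) or (Gap). The cones need not be exact. Then*
$$\lambda_1\ge\min\Big\{\frac n{n-1}K,\ \inf_i\ell_iL(\kappa_i,\theta_i)\Big\} \tag{6}$$
*and*
$$\lambda_1\ge n\,\Big(\inf_i\gamma(\kappa_i)\Big)\min\Big\{\frac K{n-1},\ \inf_ik_i\Big\}. \tag{7}$$
*Moreover $L\ge\frac n{n-1}(S+1-\kappa)$. Hence (6) is strictly stronger than (3) whenever (3) is positive and $\kappa<1$.*

For cones with common parameters, (7) is positive exactly when $\kappa>\cos^2\theta$. This threshold is optimal.

**Theorem C (optimality).** *Fix $\ell>0$, $\theta\in(0,\pi/2)$ and $\kappa\in(0,1]$. Consider compact spaces whose cones are exact with parameters $\ell,\theta$, and whose links are round spheres satisfying (Ric) with $\kappa_i=\kappa$.*

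1. *If $\kappa<\cos^2\theta$, there is a sequence of such spaces with a common $K>0$ and $\lambda_1\to0$.*
2. *If $\kappa>\cos^2\theta$, then for all small $K>0$ there is such a space, with links of radius $\kappa^{-1/2}$, for which $\lambda_1\le(1+o(1))\frac n{n-1}K$ as $K\to0$.*

I do not claim that (5)–(7) are attained for every choice of the parameters. The borderline case $\kappa=\cos^2\theta>0$ is left open.

### Method

Sturm combines a Bakry–Émery inequality across the tips with a Hardy inequality. We apply the Bochner technique only outside the cones, to an auxiliary eigenvalue problem with a nonlocal boundary condition. The resulting boundary terms are absorbed by a first-order inequality on each cone.

The main tool is Reilly's formula [Re]. Its use together with the first eigenvalue of the boundary goes back to Choi–Wang [CW], and the form (8) below is the one used by Miao–Wang [MW].

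## 2. A Poincaré inequality for concave boundaries

Let $\Omega$ be a compact Riemannian $n$-manifold with boundary $\Sigma$ and outer normal $\nu$. Put $\mathrm{II}(X,Y)=\langle\nabla_X\nu,Y\rangle$ and $H=\operatorname{tr}\mathrm{II}$. Reilly's formula states that, for smooth $u$,
$$\int_\Omega\big((\Delta u)^2-|\nabla^2u|^2-\mathrm{Ric}(\nabla u,\nabla u)\big)=\int_\Sigma\big(2u_\nu\Delta_\Sigma u+Hu_\nu^2+\mathrm{II}(\nabla_\Sigma u,\nabla_\Sigma u)\big).$$
Suppose $\Delta u=-\lambda u$. Put $b=\frac{n-1}n\lambda$, and let $\nabla_0^2u$ be the trace-free Hessian. We have $|\nabla^2u|^2=|\nabla_0^2u|^2+(\Delta u)^2/n$ and $\int_\Omega(\Delta u)^2=\lambda\int_\Omega|\nabla u|^2-\lambda\int_\Sigma uu_\nu$. Therefore
$$\int_\Omega\big(|\nabla_0^2u|^2+(\mathrm{Ric}-bg)(\nabla u,\nabla u)\big)+\int_\Sigma\big(2u_\nu\Delta_\Sigma u+buu_\nu+Hu_\nu^2+\mathrm{II}(\nabla_\Sigma u,\nabla_\Sigma u)\big)=0. \tag{8}$$

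**Proposition 1.** *Let $\Omega$ be connected, with $\mathrm{Ric}\ge(n-1)k>0$ and boundary components $\Sigma_i$. Let $c_i,\sigma_i>0$ satisfy $\mathrm{II}\ge-c_i$ on $\Sigma_i$ and*
$$(2\sigma_i-c_i)\,\lambda_1(\Sigma_i)\ge(n-1)\sigma_i(c_i\sigma_i+k). \tag{9}$$
*Write $\bar u_i$ for the mean of $u$ over $\Sigma_i$, and define the quadratic forms*
$$E(u)=\int_\Omega|\nabla u|^2+\sum_i\sigma_i\int_{\Sigma_i}(u-\bar u_i)^2,\qquad Q(u)=\int_\Omega u^2+\sum_i\frac{|\Sigma_i|}{nc_i}\bar u_i^2 .$$
*Then $E(u)\ge nk\,Q(u)$ for every $u\in H^1(\Omega)$ that is $Q$-orthogonal to the constants.*

*Proof.* The form $Q$ is weakly sequentially continuous on $H^1(\Omega)$, and $E+Q$ is equivalent to the squared $H^1$ norm. So $E$ has a minimizer $u$ on $\{Q(u)=1,\ Q(u,1)=0\}$. The minimum $\lambda$ is positive because $\Omega$ is connected.

Since $E(u,1)=0$, we have $E(u,\cdot)=\lambda Q(u,\cdot)$ on all of $H^1(\Omega)$. With $w_i=u|_{\Sigma_i}-\bar u_i$, this reads
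$$\Delta u=-\lambda u\ \text{ in }\Omega,\qquad u_\nu=-\sigma_iw_i+\frac{\lambda}{nc_i}\bar u_i\ \text{ on }\Sigma_i .$$
In particular $u_\nu+\sigma_iu$ is constant on $\Sigma_i$. By regularity for the Robin problem, $u$ is smooth up to the boundary.

Suppose $\lambda<nk$, so that $b<(n-1)k$. Then the first integral in (8) is strictly positive. Since $w_i$ has mean zero and $H\ge-(n-1)c_i$, the contribution of $\Sigma_i$ to the second integral is at least
$$(2\sigma_i-c_i)\int_{\Sigma_i}|\nabla w_i|^2-\big(b\sigma_i+(n-1)c_i\sigma_i^2\big)\int_{\Sigma_i}w_i^2+\Big(\frac{b\lambda}{nc_i}-\frac{(n-1)\lambda^2}{n^2c_i}\Big)|\Sigma_i|\bar u_i^2 .$$
The last bracket is zero. The first two terms have nonnegative sum by (9). This contradicts (8). ∎

## 3. An inequality on a cone

Fix one cone and drop the index. Let $h$ be smooth on $(0,\rho]$, and let $v$ be smooth and vanish near $0$. Put $\mathcal R[h]=h'+h^2+(n-1)\frac{f'}fh$. Expanding the square and integrating by parts gives the ground-state identity
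$$\int_0^\rho v'^2f^{n-1}dr=\int_0^\rho\big((v'-hv)^2-\mathcal R[h]v^2\big)f^{n-1}dr+(hv^2f^{n-1})(\rho). \tag{10}$$

**Lemma 2.** *Suppose $\lambda_1(N)\ge(n-1)\kappa$ and $c:=f'(\rho)/f(\rho)>0$. Let $0\le\lambda\le\Lambda\ell$, and put*
$$\beta=\frac{2(\Lambda-\lambda/\ell)}{n+2\gamma},\qquad \eta=\sqrt\ell\Big(\gamma\cot\theta+\beta\tan\frac\theta2\Big).$$
*Let $u\in H^1(M)$ have mean $\bar u$ over $\Sigma=\{\rho\}\times N$. Then*
$$\int_C\big(|\nabla u|^2-\lambda u^2\big)\ge\eta\int_\Sigma(u-\bar u)^2-\frac{\lambda}{nc}|\Sigma|\,\bar u^2 .$$

*Proof.* By scaling and density, assume that $\ell=1$ and that $u$ is smooth and vanishes near the tip. Write $u=v(r)+w(r,y)$, where $w(r,\cdot)$ has mean zero on $N$. Both the energy and the squared $L^2$ norm split into the contributions of $v$ and $w$.

For $v$, take $h=-\frac\lambda n\frac f{f'}$. Since $\lambda\le\Lambda\le n$,
$$\mathcal R[h]=-\lambda+\frac{\lambda f}{nf'^2}\Big(f''+\frac\lambda nf\Big)\le-\lambda .$$
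So (10) gives $\int_C(|\nabla v|^2-\lambda v^2)\ge-\frac\lambda{nc}|\Sigma|\bar u^2$.

For $w$, take $h=\gamma\cot r+\beta T\ge0$, where $T=\tan(r/2)$. Using (1), $T'=(1+T^2)/2$ and $T\cot r=(1-T^2)/2$, we get
$$\begin{aligned}\mathcal R[h]&\le h'+h^2+(n-1)h\cot r\\&=\frac{(n-1)\kappa}{\sin^2r}-\Lambda+\frac{n+2\gamma}2\beta+\beta T^2\Big(\beta-\gamma-\frac n2+1\Big).\end{aligned} \tag{11}$$
Now
$$\Big(\gamma+\frac n2\Big)\beta\le\Lambda\le\Lambda+\frac{n(n-2)}4=\Big(\gamma+\frac n2\Big)\Big(\gamma+\frac n2-1\Big),$$
so the last term of (11) is nonpositive. Since $f\le\sin r$, it follows that $\mathcal R[h]\le(n-1)\kappa/f^2-\lambda$. The Poincaré inequality on $N$, followed by (10) on each ray, gives
$$\int_C|\nabla w|^2\ge\int_C\Big(w_r^2+\frac{(n-1)\kappa}{f^2}w^2\Big)\ge\lambda\int_Cw^2+\eta\int_\Sigma w^2 .$$
Adding the estimates for $v$ and $w$ proves the lemma. ∎

## 4. Compactness

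On a warped product with $f'>0$, use the variable $x=f^2$ and put $V(x)=f'^2$. Then $V'=dV/dx=f''/f$ and
$$g=\frac{dx^2}{4xV(x)}+x\,g_N .$$
An exact cone corresponds to $V=1-\ell x$. If $\mathrm{Ric}^N\ge(n-2)\kappa$, the warped product formulas give, on radial and tangential unit vectors,
$$\mathrm{Ric}_{\rm rad}=-(n-1)V',\qquad \mathrm{Ric}_{\rm tan}\ge-V'+(n-2)\frac{\kappa-V}x . \tag{12}$$
The mixed terms vanish. Equality holds if $N$ is the round sphere of radius $\kappa^{-1/2}$.

**Proposition 3.** *Assume (Ric) and $k:=\min\{K/(n-1),\inf_ik_i\}>0$. Then $\operatorname{diam}M\le\pi/\sqrt k$. In particular $M$ is compact and (Gap) holds.*

*Proof.* The space $M$ is a complete, locally compact length space, so it is proper. Since $\ell_i\ge k_i\ge k$, the radii $\rho_i$ are bounded. Hence the family $\{C_i\}$ is locally finite.

Fix $k'\in(0,k)$. Consider one cone $C_i$, and put $x_1=f_i(\rho_i)^2$. We have $V(0)=1$ and $V'\le-\ell_i<-k'$. By (1),
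$$\kappa_i-V(x_1)\ge\kappa_i-\cos^2\theta_i\ge k_ix_1 .$$
So there is $\kappa'\in(0,\kappa_i)$ such that $W(x)=\kappa'-k'x$ satisfies $W(0)<V(0)$ and $W(x_1)>V(x_1)$. Define the smoothed minimum
$$V_*=\tfrac12\big(V+W-\varphi(V-W)\big),$$
where $\varphi$ is smooth and convex, and $\varphi(s)=|s|$ outside a sufficiently small neighbourhood of $0$.

Then $V_*\le\min\{V,W\}$, with $V_*=W$ near $0$ and $V_*=V$ near $x_1$. The derivative $V_*'$ is a convex combination of $V'$ and $W'$, so $V_*'\le-k'$. Being decreasing and equal to $V$ near $x_1$, the function $V_*$ is positive on $[0,x_1)$.

Replace $V$ by $V_*$ in each cone. This gives a metric $g_*\ge g$ that is smooth on $M\setminus Z$ and locally bi-Lipschitz to $g$. Thus $(M,g_*)$ is complete and geodesic. By (12), $\mathrm{Ric}_{g_*}\ge(n-1)k'$ on $M\setminus Z$.

Near $z_i$, the metric $g_*$ is the exact $k'$-cone over $(N_i,\kappa'g_{N_i})$. By Myers' theorem this link has diameter at most $\pi\sqrt{\kappa'/\kappa_i}<\pi$. By the law of cosines, any path through the tip can therefore be shortened (cf. [BS]).

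So minimizing $g_*$-geodesics between regular points stay in $M\setminus Z$. Myers' second variation argument bounds their length by $\pi/\sqrt{k'}$. Since $g\le g_*$, letting $k'\to k$ gives the diameter bound. Finally, $\lambda_1(N_i)\ge(n-1)\kappa_i$ is the Lichnerowicz inequality on $N_i$. ∎

## 5. Proof of Theorem B

A bound that is not positive needs no proof. In Steps 1–4 we assume (Gap), so $Z$ is finite.

**Step 1: reduction.** Replace each $\rho_i$ by $\rho_i-\varepsilon$. The complements of the smaller cones are compact subsets of $M\setminus Z$ that decrease to $M_0$. So $\mathrm{Ric}\ge K-o(1)$ on them as $\varepsilon\to0$. The right sides of (6) and (7) are continuous in $K$ and the $\theta_i$.

We may therefore assume that $\theta_i<\pi/2$, that $c_i:=f_i'(\rho_i)/f_i(\rho_i)>0$, and that $\Omega=M_0$ is a smooth compact manifold with boundary components $\Sigma_i=\{\rho_i\}\times N_i$. It is connected because $M$ and the $N_i$ are. On $\Sigma_i$ we have $\mathrm{II}=-c_i\,g$.

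**Step 2: a criterion.** Write
$$q=q(\theta)=\frac{\cos\theta}{1-\cos\theta}=\frac{\cot\theta}{\tan(\theta/2)}.$$
Let $0<k\le K/(n-1)$, $\tau\in(0,1]$ and $\lambda=\tau nk$. Suppose that for each cone (index omitted) there is $t\ge1$ with
$$k\le\ell\,\frac{(2-1/t)\kappa-t\cos^2\theta}{\sin^2\theta},\qquad \lambda\le\ell\Big(\Lambda-\frac{n+2\gamma}2(\tau t-\gamma)^+q\Big). \tag{13}$$
We claim that $\lambda_1(M)\ge\lambda$.

Put $\hat c=\sqrt\ell\cot\theta$ and $\sigma=t\hat c$. By (1), $c\le\hat c$ and $\lambda_1(\Sigma)\ge(n-1)\kappa\ell/\sin^2\theta$. The first condition in (13) gives
$$(2\sigma-c)\lambda_1(\Sigma)\ge(n-1)\hat c\,\frac{(2t-1)\kappa\ell}{\sin^2\theta}\ge(n-1)t\hat c\,(t\hat c^2+k)\ge(n-1)\sigma(c\sigma+k).$$
This is (9). The second condition gives $\lambda\le\Lambda\ell$ and $\eta\ge\tau\sigma$ in Lemma 2.

Given $u\in H^1(M)$, subtract a constant so that $Q(u|_\Omega,1)=0$. Lemma 2, the inequality $\tau\le1$ and Proposition 1 give
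$$\int_M\big(|\nabla u|^2-\lambda u^2\big)\ge\tau E(u)-\lambda Q(u)=\tau\big(E(u)-nkQ(u)\big)\ge0 .$$
Thus $\int_M|\nabla u|^2\ge\lambda\inf_{a\in\mathbb R}\int_M(u-a)^2$ for all $u\in H^1(M)$. This proves the claim.

**Step 3: proof of (7).** Take $t=1$ on every cone, $\tau=\min_i\gamma(\kappa_i)$ and $k=\min\{K/(n-1),\min_ik_i\}$. The first condition in (13) reads $k\le k_i$. The second holds because $(\tau-\gamma)^+=0$ and $\lambda\le nk_i\le n\kappa\ell\le\Lambda\ell$.

**Step 4: proof of (6).** On each cone take
$$t=\frac{n\kappa}{2n\kappa-\Lambda}=1+\frac{1-\gamma}D\in\Big[1,\frac32\Big],$$
where we used (4). Then $n(2-1/t)\kappa=\Lambda$ and $t-\gamma=(1-\gamma)(1+1/D)$. We claim that for all $\theta\in(0,\pi/2]$,
$$L(\kappa,\theta)\le\Lambda-\frac{n+2\gamma}2(t-\gamma)q\le n\,\frac{(2-1/t)\kappa-t\cos^2\theta}{\sin^2\theta}. \tag{14}$$

The first inequality follows from $(n+2\gamma)(1+1/D)\le n+3$, which is equivalent to
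$$(3-2\gamma)D-n-2\gamma\ge0 .$$
The left side is concave in $\gamma$. Its values at $\gamma=0$ and $\gamma=1$ are $3n^2-7n-3$ and $n^2-2n-2$. Both are positive for $n\ge3$.

For the second inequality, note that the right side of (14) equals $\Lambda-(nt-\Lambda)\cot^2\theta$. It remains to combine
$$\cot^2\theta=\frac{q\cos\theta}{1+\cos\theta}\le\frac q2\qquad\text{and}\qquad 0\le nt-\Lambda=n(t-\gamma)+\gamma(1-\gamma)\le(n+2\gamma)(t-\gamma).$$

Now let $\tau=1$, and let $\lambda=nk$ be the right side of (6). Then (14) gives both conditions in (13). This proves (6).

**Step 5: hypothesis (Ric).** Since $2-1/t\le t$, (14) implies $\ell_iL(\kappa_i,\theta_i)\le nt\,k_i$, where $1\le t\le3/2$. So if the right side of (6) or (7) is positive, then $\inf_ik_i>0$. Proposition 3 then gives (Gap), and Steps 1–4 apply.

**Step 6: comparison with (3).** Put $p=\pi^2/(4\theta^2)-1\ge0$. The inequality $1-\cos\theta\ge4\theta^2/\pi^2$ on $[0,\pi/2]$ gives $q\le p$. Together with (4), this yields
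$$L\ge n-(1-\kappa)\Big(n+\frac{n+3}2p\Big).$$
On the other hand,
$$\frac n{n-1}(S+1-\kappa)=n-(1-\kappa)\Big(n+\frac{2n(n+1)}{3(n-1)}p\Big).$$
Since $4n(n+1)-3(n-1)(n+3)=n^2-2n+9>0$, we obtain $L\ge\frac n{n-1}(S+1-\kappa)$. ∎

## 6. Proof of Theorem A

Inequality (5) is (6) with $\theta_i=\pi/2$. By Proposition 3 we may assume (Gap). Scale so that $\ell=1$.

### Spaces attaining equality

Let $-\Delta_N\phi=(n-1)\kappa\phi$ with $\phi\ne0$. On the suspension of $N$, the function $\sin^\gamma r\,\phi(y)$ lies in $H^1$ and is an eigenfunction with eigenvalue $\Lambda$. If $\phi\circ\iota=\phi$, it descends to the quotient. So $\lambda_1\le\Lambda$ in cases 1 and 2, and equality holds in (5) when $\frac n{n-1}K\ge\Lambda$.

If $N$ is the round sphere of radius $\kappa^{-1/2}$, then $\lambda_1(N)=(n-1)\kappa$. On the equator $M_0$ of the suspension we have $\mathrm{Ric}\ge K:=1+(n-2)\kappa$, and
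$$\frac n{n-1}K=(n-1)\kappa+\frac{n-\kappa}{n-1}\ge(n-1)\kappa+1\ge\Lambda .$$

### The eigenfunction in the equality case

Let $\kappa<1$, and let $u$ be an eigenfunction with eigenvalue $\lambda=\min\{\frac n{n-1}K,\Lambda\}$. Put $b=\frac{n-1}n\lambda$. Then $\lambda<n$ and $b\le K$, and $b<2(n-1)\kappa$ by (4).

Let $\mathcal N=\bigsqcup_iN_i$. At $r=\pi/2$ the radial geodesics reach $M_0$, where $g$ is smooth. Continuing them extends the cone coordinates to a smooth map
$$\Phi:(0,\pi/2+\delta)\times\mathcal N\to M\setminus Z .$$
It is injective on $\{r<\pi/2\}$, and $\Phi^*g=dr^2+\sin^2r\,g_{\mathcal N}$ on $\{r\le\pi/2\}$. Hence, for small $\delta$, it is a local diffeomorphism. The map $F=\Phi(\pi/2,\cdot)$ is a totally geodesic isometric immersion.

On each cone expand $u=\sum_{j\ge0}R_j(r)\phi_j(y)$ in orthonormal eigenfunctions of the link, with eigenvalues $0=\mu_0<\mu_1\le\cdots$. Apply (8) on $M\setminus\bigcup_iB_{\pi/2-\varepsilon}(z_i)$, where $u_\nu=-u_r$, and let $\varepsilon\to0$. Since $u\circ\Phi$ is smooth and $\mathrm{II}\to0$, we obtain
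$$\int_{M_0}\big(|\nabla_0^2u|^2+(\mathrm{Ric}-bg)(\nabla u,\nabla u)\big)+\sum_{\rm cones}\ \sum_{j\ge0}(2\mu_j-b)\,(R_jR_j')(\pi/2)=0. \tag{15}$$
We show that every term is nonnegative. This is clear for the integral.

The function $R_j$ solves
$$R''+(n-1)\cot r\,R'+\Big(\lambda-\frac{\mu_j}{\sin^2r}\Big)R=0. \tag{16}$$
The indicial roots at $0$ are a number $\gamma_j\ge0$ and $2-n-\gamma_j$. Finite energy excludes the second. So $R_j$ is $r^{\gamma_j}$ times an even analytic function, and the boundary terms at $0$ in the integrations below vanish.

Let $j\ge1$. Multiply (16) by $R_j\sin^{n-1}r$ and integrate. Then use (10) with $h=\gamma\cot r$, for which $\mathcal R[h]=(n-1)\kappa/\sin^2r-\Lambda$. This gives
$$(R_jR_j')(\tfrac\pi2)=\int_0^{\pi/2}\Big[(R_j'-\gamma R_j\cot r)^2+\Big(\frac{\mu_j-(n-1)\kappa}{\sin^2r}+\Lambda-\lambda\Big)R_j^2\Big]\sin^{n-1}r\,dr\ge0 .$$

For $j=0$, the function $Y=R_0'$ solves (16) with $n-1$ in place of $\mu_j$, and $Y'(\pi/2)=-\lambda R_0(\pi/2)$. The same computation with $h=\cot r$ gives
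$$-\lambda(R_0R_0')(\tfrac\pi2)=\int_0^{\pi/2}\big[(Y'-Y\cot r)^2+(n-\lambda)Y^2\big]\sin^{n-1}r\,dr\ge0 .$$

Hence all terms in (15) vanish. First, $Y=0$, and so $R_0=0$ by (16). Next, for $j\ge1$, either $R_j=0$, or else $\mu_j=(n-1)\kappa$, $\lambda=\Lambda$ and $R_j$ is a multiple of $\sin^\gamma r$. By unique continuation on the connected manifold $M\setminus Z$, the function $u$ does not vanish identically on any cone. We conclude that
$$\lambda=\Lambda,\qquad u=\sin^\gamma r\,\phi(y)\ \text{ on the cones},\qquad \nabla_0^2u=0\ \text{ on }\operatorname{int}M_0 .$$
Here $\phi$ restricts to a nonzero $(n-1)\kappa$-eigenfunction on each $N_i$. In particular $\{\phi\ne0\}$ is dense in $\mathcal N$.

### The space in the equality case

Call $y'\ne y$ a *partner* of $y$ if $F(y')=F(y)$. At $F(y)$ we have
$$\nabla_0^2u(\partial_r,\partial_r)=\Big(\frac\Lambda n-\gamma\Big)\phi(y)=-\frac{\gamma(1-\gamma)}n\,\phi(y).$$
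If $\phi(y)\ne0$, it follows that $F(y)$ is not in the closure of $\operatorname{int}M_0$. So for small $s>0$ the point $\Phi(\pi/2+s,y)$ lies in a closed cone. It thus equals $\Phi(r_s,y_s)$ with $r_s\le\pi/2$. By local injectivity of $\Phi$, any limit point of $y_s$ as $s\to0$ is a partner of $y$.

The set of points having a partner is closed, by compactness and local injectivity. It is also dense, so every $y\in\mathcal N$ has a partner $y'$.

The unit vectors $e=\partial_r\Phi(\pi/2,y)$ and $e'=\partial_r\Phi(\pi/2,y')$ are opposite. Otherwise $-(e+e')$ would have negative inner product with both. A short curve in that direction would then lift into $\{r<\pi/2\}$ in two different ways, contradicting injectivity.

Three unit vectors cannot be pairwise opposite, so the partner $\iota y$ is unique. Thus $\iota$ is a fixed-point-free involution of $\mathcal N$. The two sheets of $F$ through $F(y)$ are tangent and totally geodesic, so they coincide locally. Hence $\iota$ is an isometry. By continuity of $u$, we have $\phi\circ\iota=\phi$.

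Let $\iota N_i=N_{i'}$. Then $\overline{C_i}\cup\overline{C_{i'}}$ is open and closed, so it equals $M$. If $i'\ne i$ we are in case 1, and if $i'=i$ we are in case 2. ∎

## 7. Proof of Theorem C

Scale so that $\ell=1$, and put $x_0=\sin^2\theta$. We use the coordinates of Section 4, with $N$ the round sphere of radius $\kappa^{-1/2}$. Equality then holds in (12).

### Part 1

Increasing $\kappa$ only strengthens (Ric), so we may assume
$$0<(n-2)(\cos^2\theta-\kappa)<\sin^2\theta .$$
Put $P(x)=x^{n-2}(1-\kappa-x)$ on $[0,x_0]$. The displayed inequalities say that $P(x_0)>0$ and $P'(x_0)<0$. Extend $P$ smoothly so that $P'<0$ on $[x_0,1)$ and $P=0$ on $[1,\infty)$. Let $V=\kappa+x^{2-n}P$. The resulting metric has three regions:

* On $\{x<x_0\}$ we have $V=1-x$. This is the required exact cone.
* On $\{x_0\le x<1\}$ we have $V'<0$ and $\mathrm{Ric}_{\rm tan}=-x^{2-n}P'>0$. So $\mathrm{Ric}>0$.
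* On $\{x\ge1\}$ we have $V=\kappa$. The metric is Euclidean, with radial coordinate $|\xi|=\sqrt{x/\kappa}$, $\xi\in\mathbb R^n$.

Insert a copy of $\{x\le1\}$ around each point of the lattice $\Gamma=3\kappa^{-1/2}\mathbb Z^n$. This gives a $\Gamma$-periodic metric $g$ on $\mathbb R^n$, bi-Lipschitz to the Euclidean one. In $\mathbb R^n/\Gamma$, let $M_0$ be the complement of the open cone and $G\subset M_0$ the closed Euclidean region. Then $\mathrm{Ric}\ge0$ on $M_0$, and $\mathrm{Ric}>0$ on $M_0\setminus G$.

We make the curvature strictly positive by a conformal change, in the spirit of Ehrlich [Eh]. Choose a smooth periodic function $\psi$ that vanishes near the closed cones and equals $\sum_{\omega\in\Gamma}|\xi-\omega|^{-2n}$ near $G$. The series converges there with all its derivatives. For $g_\varepsilon=e^{-2\varepsilon\psi}g$ we have, uniformly on $M_0$,
$$\mathrm{Ric}_{g_\varepsilon}=\mathrm{Ric}_g+\varepsilon A+O(\varepsilon^2),\qquad A=(n-2)\nabla^2\psi+(\Delta\psi)g .$$

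The Euclidean function $|\xi|^{-2n}$ has least Hessian eigenvalue $-2n|\xi|^{-2n-2}$ and Laplacian $2n(n+2)|\xi|^{-2n-2}$. So on $G$,
$$A\ge8n\sum_{\omega\in\Gamma}|\xi-\omega|^{-2n-2}\,g>0 .$$
By continuity, $A$ is uniformly positive on an open neighbourhood $U$ of $G$ in $M_0$. On the compact set $M_0\setminus U$, the tensor $\mathrm{Ric}_g$ is uniformly positive. Hence, for a small fixed $\varepsilon>0$, there is $K>0$ with $\mathrm{Ric}_{g_\varepsilon}\ge Kg_\varepsilon$ on $M_0$. The cones are unchanged.

The spaces $(\mathbb R^n/m\Gamma,g_\varepsilon)$, $m\in\mathbb N$, all satisfy the hypotheses with this $K$. They are bi-Lipschitz to the flat tori $\mathbb R^n/m\Gamma$, with a constant independent of $m$. By the min–max principle, $\lambda_1=O(m^{-2})$.

### Part 2

Fix $x_1\in(x_0,1)$, and let $0<k<(\kappa-\cos^2\theta)/\sin^2\theta$. In particular $k<1$. Choose a smooth $V$ such that $V=1-x$ on $[0,x_0]$, $-1\le V'\le-k$ everywhere, and $V'=-k$ on $[x_1,\infty)$. Then $V(x_1)\ge1-x_1>0$, and $V=a-kx$ on $[x_1,\infty)$ with $a\ge1-x_1$.

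We have $\kappa-V\ge kx$ at $x_0$, and hence for all $x\ge x_0$. By (12), $\mathrm{Ric}\ge K:=(n-1)k$ outside the cone.

Double the region $\{x\le a/k\}$ along its boundary. The double of $\{x_1\le x\le a/k\}$ carries the smooth metric
$$ds^2+\frac ak\sin^2(\sqrt k\,s)\,g_N,\qquad \delta\le\sqrt k\,s\le\pi-\delta,$$
where $\delta=\arcsin\sqrt{kx_1/a}\to0$ as $k\to0$. Use the test function $\cos(\sqrt k\,s)$, extended by constants to the two ends. It has mean zero by symmetry, so
$$\lambda_1\le k\,\frac{\int_\delta^{\pi-\delta}\sin^{n+1}s\,ds}{\int_\delta^{\pi-\delta}\cos^2s\,\sin^{n-1}s\,ds}=(n+o(1))\,k=(1+o(1))\frac n{n-1}K .\qquad∎$$
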